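\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SLC}{\operatorname{SL}(2,\mathbb{C})}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HP}{\mathit{HP}}
\newcommand{\Perv}{\mathbf{Perv}}
\newcommand{\Xirr}{X^{\tau}_{irr}}
\newcommand{\Rirr}{R^{\tau}_{irr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Pb}{P^{\bullet}}

\begin{document}
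\title[Invariance of sheaf-theoretic Floer homology for knots]{Volume forms and the invariance of sheaf-theoretic $\SLC$ Floer homology for knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of C\^ot\'e and Manolescu that the perverse sheaf associated to a Heegaard splitting of a knot is a natural invariant. The two handlebody Lagrangians carry explicit volume forms. We show that the product of these forms, and the d-critical structure of the Lagrangian intersection, do not change under stabilization. Since this is an equality rather than an isomorphism, naturality follows at once. The proof uses neither Higgs bundles, nor loops of Heegaard moves, nor derived geometry.
\end{abstract}

\maketitle

\section{Introduction}

Instanton homology, due to Floer \cite{Floer} for homology spheres and to Kronheimer and Mrowka \cite{KM} for knots, is built from $\operatorname{SU}(2)$ connections. For the group $\SLC$, Abouzaid and Manolescu \cite{AM} proposed a model in which the analysis is replaced by a perverse sheaf on the character variety. C\^ot\'e and Manolescu \cite{CM} developed the corresponding theory for knots. The aim of this paper is to simplify the proof that their theory is well defined.

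Let us recall how it is constructed. Let $K \subset Y$ be a knot with two marked points, and fix a parameter $\tau$. Split $Y$ along a Heegaard surface which meets $K$ at the marked points and cuts it into two trivial arcs. The irreducible $\SLC$ representations of the punctured surface with trace $\tau$ around the punctures form, up to conjugation, a complex symplectic manifold $M$. Those which extend over one side or the other form two Lagrangians $L_0, L_1 \subset M$. Their intersection $X$ is the space of irreducible characters of the knot group with meridional trace $\tau$; it is called $\Xirr(Y)$ in \cite{CM}. Given spin structures on $L_0$ and $L_1$, work of Bussi \cite{Bussi} produces a perverse sheaf $\Pb_{L_0,L_1}$ on $X$.

\begin{theorem} \label{thm:main}
Let $K$ be a doubly-pointed knot in a closed, connected, oriented three-manifold $Y$, and let $\tau \in \C \setminus \{\pm 2\}$. For a Heegaard splitting of genus $g \geq 2$, each $L_i$ has a unique spin structure. The resulting sheaves $\Pb_{L_0,L_1}$, for all such splittings, are related by canonical isomorphisms, which are compatible with composition and with diffeomorphisms.

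Thus $\Pb_{\tau}(K) := \Pb_{L_0,L_1}$ is an invariant of $(Y,K)$ up to canonical isomorphism in $\Perv'(X)$, and $\HP^*_{\tau}(K) := \mathbb{H}^*(\Pb_{\tau}(K))$ is an invariant up to canonical isomorphism of $\Z$-graded Abelian groups.
\end{theorem}

The category $\Perv'(X)$ is recalled in Section~\ref{sec:prelim}. For $\tau \in (-2,2)$ and $g \geq 6$, this is the main theorem of \cite{CM}. The proof there, modeled on \cite{AM}, constructs an isomorphism of perverse sheaves for each stabilization. This requires $M$ to be connected and simply connected, which is shown using parabolic Higgs bundles and a wall-crossing argument. One must then prove that every loop of Heegaard moves acts trivially, by verifying the axioms in the naturality theorem of Juh\'asz, Thurston and Zemke \cite{JTZ}. C\^ot\'e and Neithalath \cite{CN} later treated all $\tau \neq \pm 2$, by a further study of the topology of $M$.

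We avoid these steps by comparing the data from which the sheaf is made. These are a d-critical structure $s$ on $X$, in the sense of Joyce \cite{Joyce}, and a square root of a certain line bundle $K_{X,s}$. In our situation, Haar measure gives a volume form $\nu_i$ on $L_i$, and $\theta = \nu_0 \otimes \nu_1$ is a trivialization of $K_{X,s}$, which in particular provides a square root. We prove the following.

\begin{theorem} \label{thm:pair}
The pair $(s,\theta)$ is independent of the Heegaard splitting, and it is preserved by diffeomorphisms of doubly-pointed knots.
\end{theorem}

Both $s$ and $\theta$ are sections of sheaves on $X$. Their invariance under stabilization can therefore be checked near one point at a time, so the topology of $M$ plays no role. It is also an equality, so there is nothing to check for loops of moves. The local check amounts to the fact that stabilization replaces a function $f$ by $f + z_1^2 + z_2^2 + z_3^2$.

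Several ideas used here have earlier sources. That stabilization locally adds a quadratic form is the basis of the argument in \cite{AM}. The use of volume forms on handlebody representation spaces to obtain Reidemeister torsion goes back to Johnson \cite{Johnson}; see \cite{Dubois} for knots and \cite{HeusenerPorti} for holomorphic volume forms. Our sign rule is adapted from the orientation conventions for Casson's invariant \cite{AkM} and for Turaev's refined torsion \cite{Turaev}. The closest precedent for our strategy is the work of Naef and Safronov \cite{NS}. They use torsion to orient the derived character stack of a closed three-manifold, and so complete a splitting-free construction of the kind suggested in the introduction of \cite{AM}. Our $\theta$ may be regarded as an elementary counterpart of their orientation, for knots. We use no result from these papers, nor from \cite{CM} or \cite{CN}.

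Section~\ref{sec:prep} states the general results that enter the definition of $\Pb_{L_0,L_1}$. Beyond these, we need only the Reidemeister--Singer theorem and Nielsen's generators for the automorphisms of a free group. In Section~\ref{sec:def} we construct $(s,\theta)$, and in Section~\ref{sec:inv} we prove the two theorems.

\section{Preparatory material} \label{sec:prep}

We work with complex analytic spaces, possibly non-reduced, and with sheaves of Abelian groups. Throughout, $G = \SLC$, $G^{ad} = G/\{\pm 1\}$, and $\tau \in \C \setminus \{\pm 2\}$.

\subsection{Relative character varieties}
The matrices of trace $\tau$ form a regular level set $\mathfrak{C} \subset G$ of the trace. It is a single conjugacy class, isomorphic to $G/\C^*$, and hence is connected and simply connected.

Let $N$ be a compact connected manifold with finitely many distinguished loops. We write $\Rirr(N)$ for the analytic space of irreducible representations $\pi_1(N) \to G$ with trace $\tau$ on these loops. By Luna's slice theorem \cite{Luna}, it is a principal $G^{ad}$-bundle over its quotient $\Xirr(N)$. Inner automorphisms of $\pi_1(N)$ act trivially on $\Xirr(N)$. Hence this space does not depend on the basepoint, and a diffeomorphism isotopic to the identity acts on it as the identity.

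\begin{theorem}[\cite{GHJW}; see also \cite{Lawton}] \label{thm:goldman}
Let $\Sigma$ be a compact, connected, oriented surface of genus $g \geq 1$ with two boundary circles, taken as the distinguished loops. Then $\Xirr(\Sigma)$ is a complex manifold of dimension $6g-2$. Sending a path $\rho_t$ to the cocycle $\dot\rho \rho^{-1}$ identifies its tangent space at $[\rho]$ with the kernel of $H^1(\Sigma; \Ad\rho) \to H^1(\partial \Sigma; \Ad \rho)$. The formula
\begin{equation} \label{eq:omega}
\omega(u,v) = \langle \Tr(\tilde u \cup v), [\Sigma, \partial \Sigma] \rangle,
\end{equation}
where $\tilde u \in H^1(\Sigma, \partial\Sigma; \Ad\rho)$ is any lift of $u$, defines a holomorphic symplectic form.
\end{theorem}

\subsection{Perverse sheaves on d-critical loci}
A \emph{critical chart} $(U,f)$ on an analytic space $X$ is an identification of an open subspace of $X$ with the critical locus of a holomorphic function $f$ on a complex manifold $U$, where $f$ is zero at its critical points. Joyce \cite[Sec.\ 2.1]{Joyce} defines a sheaf $\mathcal{S}^0_X$ on $X$, and each critical chart determines a local section of it, namely the class of $f$ modulo the square of the ideal of $X$ in $U$. A \emph{d-critical structure} is a global section $s$ which is locally of this form. The charts that represent $s$ are called charts of $(X,s)$.

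By \cite[Def.\ 2.26 and Thm.\ 2.28]{Joyce}, there is a line bundle $K_{X,s}$ on $X^{red}$, equipped in each chart of $(X,s)$ with an isomorphism $\iota_{U,f}$ to the restriction of $K_U^{\otimes 2}$. We need just one property of these objects. If $(U,f)$ is a chart of $(X,s)$, then so is $(U', f') = (U \times \C^k, f + z_1^2 + \dots + z_k^2)$, and
\begin{equation} \label{eq:joyce}
\iota_{U',f'}(\theta) = \iota_{U,f}(\theta) \otimes (dz_1 \wedge \dots \wedge dz_k)^{\otimes 2}
\end{equation}
for every local section $\theta$ of $K_{X,s}$. An \emph{orientation} of $(X,s)$ is a line bundle $K^{1/2}$ with an isomorphism $(K^{1/2})^{\otimes 2} \to K_{X,s}$.

\begin{theorem}[{\cite[Thm.\ 6.9]{BBDJS}}] \label{thm:bbdjs}
An oriented d-critical locus carries a perverse sheaf $\Pb$, with an isomorphism $\Pb \cong \mathcal{PV}^{\bullet}_{U,f} \otimes_{\Z/2} Q_{U,f}$ over each chart. Here $\mathcal{PV}^{\bullet}_{U,f}$ is the sheaf of vanishing cycles, and $Q_{U,f}$ is the $\Z/2$-bundle of isomorphisms $K^{1/2} \to K_U$ whose square is $\iota_{U,f}$. For an embedding of charts, these identifications are related by the Thom--Sebastiani isomorphism. The sheaf $\Pb$ is unique up to a unique isomorphism respecting the identifications.
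\end{theorem}

A nowhere vanishing section $\theta$ of $K_{X,s}$ defines the orientation $K^{1/2} = \mathcal{O}$, $1 \otimes 1 \mapsto \theta$. We denote the corresponding sheaf by $\Pb(X,s,\theta)$. By the uniqueness statement, it is functorial for isomorphisms of triples $(X,s,\theta)$.

\subsection{Lagrangian intersections}
Let $L_0, L_1$ be complex Lagrangians in a complex symplectic manifold $(M,\omega)$, and let $X = L_0 \cap L_1$. Near any point of $X$ there are \emph{adapted coordinates} $(z,w)$, in which
$$\omega = \sum dz_j \wedge dw_j, \qquad L_0 = \{w = 0\}, \qquad L_1 = \{w = df(z)\}.$$
Here $f$ is a holomorphic function on an open set $U \subset \C^n$, normalized to vanish at its critical points. We abbreviate $dz_1 \wedge \dots \wedge dz_n$ to $dz$. A \emph{spin structure} on $L_i$ is a square root of its canonical bundle $K_{L_i}$.

\begin{theorem}[{\cite[Thms.\ 2.1 and 3.1]{Bussi}}; see also {\cite[Sec.\ 6]{GS}}] \label{thm:bussi}
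The charts $(U,f)$ arising from adapted coordinates define a d-critical structure $s$ on $X$. There is an isomorphism
\begin{equation} \label{eq:bussi}
(K_{L_0} \otimes K_{L_1})|_{X^{red}} \cong K_{X,s}
\end{equation}
which, in adapted coordinates, takes $dz|_{L_0} \otimes dz|_{L_1}$ to $\iota_{U,f}^{-1}(dz^{\otimes 2})$. Spin structures on $L_0$ and $L_1$ therefore orient $(X,s)$, and $\Pb_{L_0,L_1}$ is the perverse sheaf of this oriented d-critical locus.
\end{theorem}

The other sign convention for adapted coordinates amounts to reversing the orientation of the Heegaard surface below, and does not affect the argument.

\section{Definition of the knot invariant} \label{sec:def}

\subsection{Preliminary definitions} \label{sec:prelim}
Let $K \subset Y$ be an oriented knot with marked points $p, q$. Let $E_K$ be the exterior, obtained by replacing each point of $K$ with its circle of normal directions. The circles $c_p$ and $c_q$ cut $\partial E_K$ into annuli $A_0$ and $A_1$, where $A_0$ lies over the arc from $p$ to $q$. We set $X = \Xirr(E_K)$, with the meridian as distinguished loop.

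Diffeomorphisms between exteriors are required to preserve the orientation, the two annuli, and the oriented meridians $c_p$ and $c_q$. A diffeomorphism of doubly-pointed knots induces such a map. The objects of $\Perv'(X)$ are the perverse sheaves on $X$, and a morphism is a morphism of sheaves covering the automorphism of $X$ induced by a diffeomorphism of $E_K$. In particular, $\Perv'(X)$ contains the usual category $\Perv(X)$.

\begin{definition}
A \emph{Heegaard splitting} $\cH = (\Sigma, U_0, U_1)$ of genus $g$ is a decomposition $E_K = U_0 \cup_{\Sigma} U_1$ along a surface with boundary $c_p \cup c_q$, in which $U_i$ is obtained by attaching $g$ one-handles to a collar of $A_i$. We orient $\Sigma$ as part of $\partial U_0$.
\end{definition}

Filling the knot back in gives an ordinary Heegaard splitting $\overline U_0 \cup_{\overline\Sigma} \overline U_1$ of $Y$. A \emph{stabilization} of $\cH$ is performed in a ball which meets $\Sigma$ in a standard disk, by replacing the disk with an unknotted punctured torus. We will use the Reidemeister--Singer theorem in the following form.

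\begin{theorem}[{\cite[Prop.\ 2.15]{Juhasz}, \cite[Sec.\ 2.5]{JTZ}}] \label{thm:RS}
Heegaard splittings of $E_K$ exist, and any two are related by a finite sequence of stabilizations, destabilizations and ambient isotopies.
\end{theorem}

If there is a splitting of genus zero, then $\pi_1(E_K)$ is cyclic, $X$ is empty, and there is nothing to prove. We assume from now on that every splitting has genus $g \geq 1$.

\subsection{Geometric setup}
Fix a splitting $\cH$, and let $M = \Xirr(\Sigma)$ and $L_i = \Xirr(U_i)$. The group $\pi_1(U_i)$ has an ordered free basis $(m, \gamma_1, \dots, \gamma_g)$ in which $m$ is a positively oriented meridian. We call such a basis a \emph{marking} of $U_i$. It identifies $\Rirr(U_i)$ with an open subset of $\mathfrak{C} \times G^g$.

\begin{proposition} \label{prop:lag}
The $L_i$ are Lagrangian submanifolds of $M$, and $L_0 \cap L_1 = X$ as analytic spaces. If $g \geq 2$, then $L_i$ is connected and simply connected.
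\end{proposition}

\begin{proof}
A marking shows that $L_i$ is smooth of dimension $3g-1$. The map $\pi_1(\Sigma) \to \pi_1(U_i)$ is onto, so $\Rirr(U_i)$ is a closed invariant subspace of $\Rirr(\Sigma)$. By van Kampen's theorem, the equations of these two subspaces together define $\Rirr(E_K)$. Dividing by $G^{ad}$, we see that $L_i$ is embedded in $M$ and that $L_0 \cap L_1 = X$.

A tangent vector to $L_i$ is the restriction of a class on $U_i$ which vanishes on $c_p$, and hence on $A_i$. For two such vectors, the product in \eqref{eq:omega} can be taken to come from $H^2(U_i, A_i; \C)$. Since $[\Sigma, \partial\Sigma]$ is zero in $H_2(U_i, A_i)$, the form $\omega$ vanishes on $L_i$.

A point of $\mathfrak{C} \times G^g$ is reducible when its last $g$ entries all preserve one of the two eigenlines of the first. This condition has complex codimension $g$. Since $\mathfrak{C} \times G^g$ is connected and simply connected, so is $\Rirr(U_i)$ for $g \geq 2$. The same then holds for its quotient by the connected group $G^{ad}$.
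\end{proof}

\subsection{Spin structures}
Let $\xi_1, \xi_2, \xi_3 \in \mathfrak{sl}(2,\C)$ be the Pauli matrices, so that
\begin{equation} \label{eq:pauli}
\Tr(\xi_j \xi_l) = 2\delta_{jl}.
\end{equation}
Let $\mu$ be the left-invariant holomorphic three-form on $G$ with $\mu(\xi_1,\xi_2,\xi_3) = 1$. It is also right-invariant, because $\det \Ad = 1$.

A marking of $U_i$ identifies $\Hom(\pi_1(U_i), G)$ with $G^{g+1}$, which has the product volume form $\Omega = \mu \wedge \dots \wedge \mu$. Let $t(\rho) = \Tr \rho(m)$, and let $\xi_j^{\#}$ be the vector field generated by $\xi_j$ under conjugation. For vectors $v_1, \dots, v_{3g-1}$ tangent to $\Rirr(U_i)$ at $\rho$, we set
\begin{equation} \label{eq:nu}
\nu_i([v_1], \dots, [v_{3g-1}]) = \Omega(n, \xi_1^{\#}, \xi_2^{\#}, \xi_3^{\#}, v_1, \dots, v_{3g-1}),
\end{equation}
where $n$ is any vector at $\rho$ with $dt(n) = 1$. The right-hand side is independent of $n$, and depends only on the images $[v_j] \in T_{[\rho]} L_i$. It is unchanged under conjugation, since $\Omega$ and $t$ are invariant and $\det \Ad = 1$. Thus $\nu_i$ is a nowhere vanishing section of $K_{L_i}$.

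A marking also orients $\Lambda_i := H^1(\overline U_i; \R)$, by the basis dual to $\gamma_1, \dots, \gamma_g$.

\begin{lemma} \label{lem:nielsen}
The form $\nu_i$ depends only on this orientation of $\Lambda_i$, and changes sign when the orientation is reversed.
\end{lemma}

\begin{proof}
By Nielsen's theorem \cite[Prop.\ I.4.1]{LS}, any two ordered bases of a finitely generated free group are related by moves of three kinds: exchanging two elements, inverting one, and replacing a pair $(\gamma, \gamma')$ with $(\gamma\gamma', \gamma')$. Since $\mu$ is bi-invariant and has odd degree, these moves multiply $\Omega$ by $-1$, $-1$ and $1$, respectively. These are also their determinants on $H_1(U_i)$. The function $t$ and the fields $\xi_j^{\#}$ do not depend on the marking. Hence a change of marking multiplies $\nu_i$ by its determinant on $H_1(U_i)$. The class $[m]$ is fixed, so this equals the determinant on $H_1(U_i)/[m] = H_1(\overline U_i)$.
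\end{proof}

Neither $\Lambda_0$ nor $\Lambda_1$ has a preferred orientation, but an orientation of one determines an orientation of the other. Indeed, both are Lagrangian subspaces of $H^1(\overline\Sigma; \R)$ for the intersection form, so this form pairs their quotients by $\Lambda_0 \cap \Lambda_1$ perfectly. We can therefore extend a basis $\mathbf{e}$ of $\Lambda_0 \cap \Lambda_1$ to bases
\begin{equation} \label{eq:bases}
(\mathbf{e}, \mathbf{u}) \text{ of } \Lambda_0, \qquad (\mathbf{e}, \mathbf{v}) \text{ of } \Lambda_1, \qquad \text{with } u_j \cdot v_l = \delta_{jl}.
\end{equation}
Any other choice changes $\mathbf{e}$ by a matrix $S$ and, modulo $\mathbf{e}$, changes $\mathbf{u}$ by a matrix $S'$ and $\mathbf{v}$ by the inverse transpose of $S'$. Both orientations are then multiplied by the sign of $\det S \det S'$.

\begin{definition}
Markings of $U_0$ and $U_1$ are \emph{coherent} if they induce the same orientations on $\Lambda_0$ and $\Lambda_1$ as some pair of bases \eqref{eq:bases}.
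\end{definition}

Coherent markings exist, since we are free to invert $\gamma_1$. By Lemma~\ref{lem:nielsen}, they determine $(\nu_0, \nu_1)$ up to a simultaneous change of sign. Hence $\nu_0 \otimes \nu_1$ depends only on $\cH$.

\subsection{Definition of the invariant}
Let $s_{\cH}$ be the d-critical structure on $X = L_0 \cap L_1$ from Theorem~\ref{thm:bussi}. Let $\theta_{\cH}$ be the image of $\nu_0 \otimes \nu_1$ under \eqref{eq:bussi}, for coherent markings.

The form $\nu_i$ defines a spin structure on $L_i$, namely $\mathcal{O}$ with $1 \otimes 1 \mapsto \nu_i$. Any two spin structures differ by a principal $\Z/2$-bundle, so for $g \geq 2$ this is the only one up to isomorphism, by Proposition~\ref{prop:lag}. The orientation of $(X, s_{\cH})$ induced by these two spin structures is the one defined by $\theta_{\cH}$. Therefore the sheaf considered in \cite{CM} is
\begin{equation} \label{eq:P}
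\Pb_{L_0,L_1} = \Pb(X, s_{\cH}, \theta_{\cH}).
\end{equation}

\begin{remark}
A spin structure has the automorphism $-1$, so its uniqueness alone determines $\Pb_{L_0,L_1}$ only up to an isomorphism which is ambiguous by an overall sign. The representatives chosen above remove this ambiguity.
\end{remark}

\section{Invariance} \label{sec:inv}

\subsection{A local normal form}
The following lemma is an application of Moser's method \cite{Moser}.

\begin{lemma} \label{lem:moser}
Let $(M,\omega)$ and $(M',\omega')$ be complex symplectic manifolds with $\dim M' = \dim M + 2k$. Let $\phi_0(\sigma,x)$ and $\phi_1(\sigma,y)$ be holomorphic maps to $M'$, defined near a point $(\sigma_0, 0) \in M \times \C^k$, with $\phi_0(\sigma,0) = \phi_1(\sigma,0)$ for all $\sigma$. Suppose that:
\begin{enumerate}
\item[(i)] $\phi_0^*\omega'$ and $\phi_1^*\omega'$ both equal the pullback of $\omega$ from $M$;
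\item[(ii)] $\omega'(\partial\phi_0/\partial x_j, \partial\phi_1/\partial y_l) = 2\delta_{jl}$ at each point $(\sigma,0)$.
\end{enumerate}
Give $M \times \C^k \times \C^k$ the form $\omega_0 = \omega + 2\sum dx_j \wedge dy_j$. Then there is a holomorphic symplectomorphism $\Phi$ from a neighborhood of $(\sigma_0,0,0)$ onto an open subset of $M'$, such that
$$\Phi(\sigma,x,0) = \phi_0\bigl(\sigma, x + O(|x|^2)\bigr), \qquad \Phi(\sigma,0,y) = \phi_1\bigl(\sigma, y + O(|y|^2)\bigr).$$
\end{lemma}

\begin{proof}
Let $C_0 = \{y=0\}$ and $C_1 = \{x=0\}$. Using any local holomorphic coordinates on $M'$, put
$$\phi(\sigma,x,y) = \phi_0(\sigma,x) + \phi_1(\sigma,y) - \phi_0(\sigma,0).$$
This map restricts to $\phi_i$ on $C_i$. By (i), the closed form $\eta = \phi^*\omega' - \omega_0$ pulls back to zero on $C_0$ and on $C_1$. By (i) and (ii), it vanishes on the whole tangent space at each point of $C_0 \cap C_1$. Hence the forms $\omega_t = \omega_0 + t\eta$, for $t \in [0,1]$, are symplectic near $(\sigma_0,0,0)$. In particular, $\phi$ is a local biholomorphism.

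Let $r_t(\sigma,x,y) = (\sigma,tx,ty)$, let $E = \sum (x_j \partial_{x_j} + y_j \partial_{y_j})$, and set
$$\lambda = \int_0^1 r_t^*\bigl(\eta(E, \cdot)\bigr)\, \frac{dt}{t}.$$
Then $d\lambda = \eta$, the form $\lambda$ pulls back to zero on each $C_i$, and its coefficients are $O(|x|^2 + |y|^2)$. Define holomorphic vector fields $V_t$ by $\omega_t(V_t, \cdot) = -\lambda$. They also vanish to second order along $C_0 \cap C_1$. Their flow $\psi_t$ is therefore defined near $(\sigma_0,0,0)$ up to time one, and agrees with the identity to first order along $C_0 \cap C_1$. By Cartan's formula, $\psi_t^*\omega_t = \omega_0$.

Along $C_i$, the vector $V_t$ lies in the $\omega_t$-orthogonal complement of $TC_i$, which has dimension $k$. Since $\omega_t|_{C_i}$ is pulled back from $M$, this complement contains the tangent space to the fiber of $C_i \to M$, and so equals it. Thus $\psi_t$ preserves each of these fibers, and we can take $\Phi = \phi \circ \psi_1$.
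\end{proof}

\subsection{Stabilization}

\begin{proposition} \label{prop:stab}
If $\cH'$ is a stabilization of $\cH$, then $s_{\cH'} = s_{\cH}$ and $\theta_{\cH'} = \theta_{\cH}$.
\end{proposition}

\begin{proof}
We use primes for the objects associated to $\cH'$. The surface $\Sigma'$ is the connected sum of $\Sigma$ with a torus $T$, and $U_i'$ is the boundary connected sum of $U_i$ with a solid torus. Let $\kappa: \Sigma' \to \Sigma \vee T$ collapse the connected sum circle, on which we place the basepoint. Choose generators $a, b$ of $\pi_1(T)$ such that $b$ dies in $U_0'$ and $a$ dies in $U_1'$, oriented so that the dual classes $\alpha, \beta \in H^1(T;\Z)$ satisfy $\alpha \cdot \beta = 1$. Then
$$\pi_1(U_0') = \pi_1(U_0) * \langle a \rangle, \qquad \pi_1(U_1') = \pi_1(U_1) * \langle b \rangle.$$
Take coherent markings for $\cH$, and append $a$ to the first and $b$ to the second. The new markings are coherent, as we see by appending $\alpha$ and $\beta$ to the bases \eqref{eq:bases}. We use these markings to define $\nu_i$ and $\nu_i'$.

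For $\rho \in \Rirr(\Sigma)$ and commuting matrices $A, B \in G$, let $[\rho; A, B] \in M'$ be the pullback under $\kappa$ of the representation which is $\rho$ on $\pi_1(\Sigma)$ and sends $a, b$ to $A, B$. Since the two splittings agree outside a ball, the embedding $X \to M'$ is the composition of $X \to M$ with the map $[\rho] \mapsto [\rho; 1, 1]$.

It suffices to prove the proposition near a point $\sigma_0 \in X$. Choose a local holomorphic section $\sigma \mapsto \rho_{\sigma}$ of $\Rirr(\Sigma) \to M$ near $\sigma_0$. For $x, y \in \C^3$, define
$$\phi_0(\sigma,x) = \bigl[\rho_{\sigma};\, \exp \textstyle\sum x_j \xi_j,\, 1\bigr], \qquad \phi_1(\sigma,y) = \bigl[\rho_{\sigma};\, 1,\, \exp \textstyle\sum y_j \xi_j\bigr].$$
Then $\phi_i$ maps $L_i \times \C^3$ into $L_i'$. We have $\Omega' = \Omega \wedge \mu$, and the fields $\xi_j^{\#}$ have no component along the new factor of $G$ at points where that coordinate is $1$. It follows from \eqref{eq:nu} that
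\begin{equation} \label{eq:vol}
\phi_0^*\nu_0' = \nu_0 \wedge dx \ \text{ along } L_0 \times \{0\}, \qquad \phi_1^*\nu_1' = \nu_1 \wedge dy \ \text{ along } L_1 \times \{0\}.
\end{equation}

Next, we check the hypotheses of Lemma~\ref{lem:moser} with $k=3$. Tangent vectors to the families $\phi_0$ and $\phi_1$ are pulled back from twisted cohomology classes on $\Sigma \vee T$. Since $\kappa_*[\Sigma',\partial\Sigma'] = [\Sigma,\partial\Sigma] + [T]$, formula \eqref{eq:omega} gives, for two such classes at the same point,
\begin{equation} \label{eq:split}
\omega'(\kappa^*u, \kappa^*v) = \omega(u|_{\Sigma}, v|_{\Sigma}) + \langle \Tr(u|_T \cup v|_T), [T] \rangle.
\end{equation}
Suppose that both vectors are tangent to the same family. Then $u|_T$ and $v|_T$ are pulled back under one projection $T \to S^1$, and the last term is zero. This proves (i). At $(\sigma,0)$, the classes of $\partial\phi_0/\partial x_j$ and $\partial\phi_1/\partial y_l$ restrict to zero on $\Sigma$, and to $\xi_j \otimes \alpha$ and $\xi_l \otimes \beta$ on $T$. Hence (ii) follows from \eqref{eq:split} and \eqref{eq:pauli}.

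We now use the resulting map $\Phi$ to identify $M'$ locally with $M \times \C^3 \times \C^3$. The embedding of $X$ in $M'$ becomes $\sigma \mapsto (\sigma,0,0)$. Moreover,
$$L_0' = L_0 \times \C^3 \times \{0\}, \qquad L_1' = L_1 \times \{0\} \times \C^3,$$
because in each case the right-hand side is contained in the left, and both are manifolds of the same dimension. Since $\Phi|_{C_i}$ agrees with $\phi_i$ to first order along $M$, equation \eqref{eq:vol} says that $\nu_0' = \nu_0 \wedge dx$ and $\nu_1' = \nu_1 \wedge dy$ at the points of $X$.

Let $(z,w)$ be adapted coordinates on $M$ near $\sigma_0$, with chart $(U,f)$. Put $z' = x + y$ and $w' = 2y$. Then
$$\omega' = \sum dz_j \wedge dw_j + \sum dz_j' \wedge dw_j', \qquad L_0' = \{w = 0,\ w' = 0\}, \qquad L_1' = \{w = df,\ w' = 2z'\}.$$
Thus $(z,z',w,w')$ are adapted coordinates on $M'$, with function
$$f' = f(z) + (z_1')^2 + (z_2')^2 + (z_3')^2$$
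on an open set $U' \subset U \times \C^3$. The chart $(U',f')$ represents both $s_{\cH'}$ and $s_{\cH}$, so these agree near $\sigma_0$.

Finally, write $\nu_i = h_i \, dz|_{L_i}$. We have $z' = x$ on $L_0'$ and $z' = y$ on $L_1'$, so $\nu_i' = h_i \, (dz \wedge dz')|_{L_i'}$ at the points of $X$. By Theorem~\ref{thm:bussi},
$$\iota_{U,f}(\theta_{\cH}) = h_0 h_1 \, dz^{\otimes 2}, \qquad \iota_{U',f'}(\theta_{\cH'}) = h_0 h_1 \, (dz \wedge dz')^{\otimes 2}.$$
Comparing with \eqref{eq:joyce}, we find that $\theta_{\cH'} = \theta_{\cH}$ at all points of $X$ near $\sigma_0$. This is enough, since they are sections of a line bundle on the reduced space $X^{red}$.
\end{proof}

\subsection{Naturality}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $h: E_K \to E_{K'}$ be a diffeomorphism. It takes a splitting $\cH$ to a splitting $h(\cH)$, preserves the orientation of the Heegaard surface, and takes coherent markings to coherent markings. It therefore identifies the two sets of data $(M, \omega, L_i, \nu_i)$. Hence the induced isomorphism $\Xirr(E_{K'}) \to \Xirr(E_K)$ carries $(s_{h(\cH)}, \theta_{h(\cH)})$ to $(s_{\cH}, \theta_{\cH})$.

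If $h$ is a self-diffeomorphism isotopic to the identity, then it acts on $X$ as the identity. Thus isotopic splittings give the same pair. By Proposition~\ref{prop:stab} and Theorem~\ref{thm:RS}, all splittings give the same pair $(s,\theta)$. The first paragraph now shows that this pair is preserved by diffeomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The spin structures were treated in Section~\ref{sec:def}. By \eqref{eq:P} and Theorem~\ref{thm:pair}, the sheaves $\Pb_{L_0,L_1}$ for all splittings are the perverse sheaves of one and the same triple $(X,s,\theta)$. By Theorem~\ref{thm:bbdjs}, any two of them are related by a unique isomorphism respecting the identifications in charts. These isomorphisms lie in $\Perv(X) \subset \Perv'(X)$, and by uniqueness they are compatible with composition. In particular, the isomorphism induced by a sequence of stabilizations, destabilizations and isotopies depends only on its endpoints.

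A diffeomorphism of doubly-pointed knots induces an isomorphism of triples $(X,s,\theta)$, and hence an isomorphism of their perverse sheaves covering the map on character varieties. Again by uniqueness, these maps respect composition and commute with the isomorphisms above. Taking hypercohomology gives the statement about $\HP^*_{\tau}(K)$.
\end{proof}

\begin{remark}
The marked points can now be forgotten. Any ordered pair of distinct points of $K$ is carried to any other by an isotopy of $(Y,K)$, and the time-one map acts on $X$ as the identity. Hence $(s,\theta)$ does not depend on $p$ and $q$, and the groups $\HP^*_{\tau}(K)$ for different marked points are canonically isomorphic.
\end{remark}

\end{document}
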